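\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{On social welfare orders satisfying anonymity and an arbitrary Pareto axiom: construction can be characterized, representation is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which Pareto axioms on infinite utility streams are compatible with anonymity, first for a social welfare function and then for an explicitly described social welfare order.
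The first question cannot be settled by the usual axioms of set theory, even with the axiom of choice.
We define a weakening of upper asymptotic Pareto for which, with two utility levels, an anonymous social welfare function exists under the continuum hypothesis, while its non-existence is consistent relative to infinitely many measurable cardinals.
The second question has a complete answer.
For every finite utility domain and every analytic Pareto axiom we give a necessary and sufficient condition, in terms of intersections of coalitions, for a Borel order to exist.
When the condition fails, every order satisfying the axioms yields a non-Ramsey set.
For anonymous Paretian orders, neither of representability and constructiveness implies the other.

\medskip
\noindent\emph{Keywords:} Anonymity, Continuum hypothesis, Non-Ramsey set, Pareto axiom, Social welfare function, Social welfare order.

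\noindent\emph{Journal of Economic Literature} Classification Numbers: D60, D70, D90.
\end{abstract}

\section{Introduction}

A planner who ranks infinite utility streams would like to treat all generations alike and to respond to their gains.
The first requirement is the \emph{anonymity} axiom.
The second is a \emph{Pareto} axiom, and there is one such axiom for each way of declaring which sets of generations are large enough for their gains to count.
Two questions have organized the study of these requirements.
Can they be met by a real-valued social welfare function?
Can they be met by a complete ranking that can be written down?

These questions have been answered one axiom at a time.
For the Pareto axioms in Table~\ref{tab1} the two answers always agree.
\citet{DLR21} establish the same agreement for asymptotic density-one Pareto on every utility domain, and \citet{DL26b} do so for almost weak Pareto.
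This suggests a single boundary between possibility and impossibility, which one would like to locate.
We show that there are two boundaries, and that they are of different kinds.

\begin{enumerate}[(i)]
\item \emph{Representation is undecidable} (Theorem~\ref{T1}).
There is an explicitly defined Pareto axiom on $\{0,1\}^\N$ such that the existence of an anonymous social welfare function satisfying it is independent of ZFC, provided that infinitely many measurable cardinals are consistent.
\item \emph{Construction can be characterized} (Theorems~\ref{T2} and~\ref{T3}).
For any analytic system of prescribed weak and strict comparisons, a Borel order exists unless one fixed configuration of streams occurs.
The same holds for Borel functions, with a second configuration.
For anonymity and a Pareto axiom on a finite domain, both criteria become conditions on coalitions alone.
\item \emph{The two properties are independent} (Theorem~\ref{T4}).
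Some Pareto axioms admit an anonymous social welfare function but no constructive anonymous order.
Others admit a constructive anonymous order but no such function at all.
Moreover, the largest domain allowing a constructive order can have any prescribed finite size.
\end{enumerate}

The axioms in (i) and (iii) lie between asymptotic density-one Pareto and upper asymptotic Pareto.
They are designed to mark the limits of a general theory, and are not offered as ethical principles.

\subsection{Historical background and latest developments}

\citet{Dia} showed that anonymity and Pareto conflict for continuous orders, and \citet{BM} showed that they conflict for all real-valued functions.
\citet{Sve} obtained an anonymous Paretian order from the axiom of choice.
\citet{FM} conjectured that no such order has an explicit description.
\citet{Zame} and \citet{Lau} confirmed this by deriving from the order a non-measurable set and a non-Ramsey set, respectively.
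Table~\ref{tab1} records what is known for weaker axioms on finite domains.

\begin{table}[h!]
\caption{Anonymity and Pareto axioms on a finite domain with at least two elements}\label{tab1}
\centering
\begin{tabular}{lccl}
\hline\hline
Efficiency axiom & Representation & Construction & Source\\
\hline
Infinite Pareto & No & No & \citet{CNR}, \citet{Lau}\\
Upper asymptotic Pareto & No & No & \citet{DLR20}\\
Lower asymptotic Pareto & Yes & Yes & \citet{Pet}\\
Density-one Pareto & Yes & Yes & \citet{Pet}\\
\hline\hline
\end{tabular}
\end{table}

For redistributive equity axioms, representation and construction are already known to diverge; see \citet{DM} and \citet{DL26a}.
The amount of choice needed for ethical orders is studied by \citet{Ser} and \citet{FS}.
The independence results in that line of work, like Zame's, concern the axiom of choice or the definability of an order.
Theorem~\ref{T1} grants the axiom of choice and allows the function to be arbitrary.

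We use several ideas from set theory.
Theorem~\ref{T2} adapts the $G_0$ dichotomy of \citet{KST} and the linearization theorem of \citet{Kan}, by the method surveyed in \citet{Mil}.
We regard it as a reformulation of those results suited to the present problem, and we include a short proof.
The non-Ramsey and non-measurable sets in it are modelled on those of Lauwers and Zame.
The conditions in Corollary~\ref{C1} are versions of the chain conditions of \citet{HT}, whose Borel forms are studied by \citet{Xiao}.
The order $<_K$ below, and the diagonal argument attached to it, come from \citet{Kur}.
The colouring in Lemma~\ref{L2} is in the spirit of Sierpi\'nski's decomposition of the plane and of the product construction of \citet{Haj}.
The proof of Lemma~\ref{L3} combines Kurepa's argument with a fusion of the kind used for Prikry forcing.
To our knowledge, Theorems~\ref{T1}, \ref{T3} and~\ref{T4} are new.

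Section~\ref{S2} fixes the definitions.
Section~\ref{S3} treats representation and Section~\ref{S4} treats construction.
Section~\ref{S5} lists open questions.
The Appendix contains the proofs.

\section{Preliminaries}\label{S2}

Let $\N=\{1,2,\dots\}$, and let $2^\N$ be the space of binary sequences with the product topology and the fair-coin measure.
We write $a|n$ for the first $n$ terms of $a$.
The lower and upper densities of $S\subset\N$ are the lower and upper limits of $|S\cap[1,n]|/n$.
A set is \emph{analytic} if it is a continuous image of a Borel set.
We use \citet{Kec} for descriptive set theory and \citet{Jech} for forcing and measurable cardinals.

Partial orders are strict.
An \emph{antichain} is a set with no two comparable elements, and a partial order is \emph{special} if it is a countable union of antichains.
For $u\subset\Q$ and $q\in\Q$ put $u_q=u\cap(-\infty,q)$.
\emph{Kurepa's order} on the subsets of $\Q$ is given by
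\[
v<_K u\iff v=u_q\text{ for some }q\in u .
\]
The union of a $<_K$-increasing sequence is $<_K$-above each of its terms.

\subsection{Social welfare relations}

The utility domain is a non-empty Borel set $Y\subset\R$, and $X=Y^\N$ is the set of streams.
Inequalities between streams are coordinatewise.
A \emph{social welfare order} is a complete and transitive relation $\precsim$ on $X$, with strict part $\prec$ and indifference $\sim$.
A \emph{social welfare function} is any map $W:X\to\R$.
It satisfies an axiom when the order it induces does.

We take a Borel order or function to be explicitly described, or \emph{constructive}.
A collection $\Gamma$ of infinite subsets of $\N$ is \emph{non-Ramsey} if every infinite set has an infinite subset in $\Gamma$ and an infinite subset outside $\Gamma$.
Following Lauwers, an order is \emph{non-constructive} if a non-Ramsey collection can be defined from it.
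Theorem~\ref{T2} shows that no analytic axiom system falls between these two notions.

\subsection{Equity and efficiency axioms}

\begin{definition}
\emph{Anonymity}: $x\sim y$ whenever $y$ is obtained from $x$ by permuting finitely many coordinates.
\emph{Monotonicity}: $x\le y$ implies $x\precsim y$.
\end{definition}

\begin{definition}
A \emph{Pareto family} is a non-empty analytic family $\F$ of infinite subsets of $\N$ that is closed under supersets.
\emph{$\F$-Pareto}: if $x\le y$ and $\{t:x_t<y_t\}\in\F$, then $x\prec y$.
We call $\F$ a \emph{density family} if it contains every set of density one and all its members have upper density one.
\end{definition}

Every axiom in Table~\ref{tab1} is of the form $\F$-Pareto.

\begin{definition}
An \emph{axiom system} is a pair $(R_0,P)$ of analytic relations on $X$.
An order satisfies it if $xR_0y$ implies $x\precsim y$, and $xPy$ implies $x\prec y$.
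We write $R$ for the reflexive and transitive closure of $R_0\cup P$, which is again analytic.
\end{definition}

This covers any countable combination of anonymity, fixed-step or strong anonymity, monotonicity, $\F$-Pareto, Hammond equity, strong equity and the Pigou--Dalton principle.

\section{Social welfare functions satisfying anonymity and a Pareto axiom}\label{S3}

In this section $Y=\{0,1\}$.
We first turn partial orders into Pareto axioms.

Let $Q$ be a non-empty standard Borel space, let $(Q_n,<_n)$ be finite partial orders, and let $\pi_n:Q\to Q_n$ be Borel maps.
The associated \emph{limit order} on $Q$ is
\[
p<p'\iff \pi_n(p)<_n\pi_n(p')\text{ for all large }n .
\]

\begin{lemma}\label{L1}
From each limit order $Q$ one can define a density family $\F_Q$ such that a social welfare function on $\{0,1\}^\N$ satisfying anonymity and $\F_Q$-Pareto exists if and only if $Q$ is special.
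When it exists, it can be taken monotone.
\end{lemma}

The family assigns to each $p\in Q$ an infinite set of planning horizons.
A coalition counts if, for some $p$, its share of the population tends to one along these horizons.

We apply the lemma to the following order.
Let $\mathcal P$ be the space of quadruples $p=(\sigma,\xi,u,w)$, where $\sigma$ is a partial function from $\N$ to $2^\N$, $\xi\in(2^\N)^\N$, $u\subset\Q$, and $w\in2^\N$.
Write $p\to p'$ if
\begin{equation}\label{arrow}
\sigma\subset\sigma',\qquad \xi_n\ne\xi'_n\text{ for all }n,\qquad \sigma'(n)=\xi_n\text{ for some }n,\qquad u'<_Ku .
\end{equation}
Fix a Borel injection of $\mathcal P$ into $2^\N$ that places the tag $w$ on the even digits.
Let $p[n]$ be the first $2n$ digits of the image of $p$.

Let $Q^*$ be the Borel set of pairs $(p,A)$, where $A=(A_n)$ is a non-decreasing sequence of finite subsets of $\mathcal P$ such that
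\begin{enumerate}[(a)]
\item $r\to p$ for every $r\in\bigcup_nA_n$;
\item for all large $n$, the map $r\mapsto r[n]$ is injective on $A_{n+1}\cup\{p\}$.
\end{enumerate}
Let $Q^*_n$ consist of the pairs $(E,F)$ with $E\subsetneq F\subset\{0,1\}^{2n}$, ordered by $(E,F)<_n(E',F')$ if $F\subset E'$.
Put
\[
\pi_n(p,A)=\big(\{r[n]:r\in A_n\},\ \{r[n]:r\in A_n\cup\{p\}\}\big).
\]
By (a) and (b) this pair belongs to $Q^*_n$ for all large $n$.
When it does not, we use a fixed element of $Q_n^*$ instead.
This makes $Q^*$ a limit order, and we write $\F^*=\F_{Q^*}$.

\subsection{A possibility result}

\begin{lemma}\label{L2}
If $(p,A)<(p',A')$ in $Q^*$, then $p\to p'$.
Under the continuum hypothesis, $Q^*$ is special.
\end{lemma}

\subsection{An impossibility result}

Let $\kappa_1<\kappa_2<\cdots$ be measurable cardinals in the ground model $V$.
In $V$, let $\Pi$ be the set of triples $(\sigma,\xi,u)$, where $\sigma$ is a partial function on $\N$ with $\sigma(n)\in\kappa_n$, $\xi\in\prod_n\kappa_n$, and $u\subset\Q$.
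Order $\Pi$ by the conditions in \eqref{arrow}, with $\xi_n\neq\xi_n'$ strengthened to $\xi_n<\xi'_n$.
This relation is irreflexive and transitive.

\begin{lemma}\label{L3}
The partial order $\Pi$ is not special in any extension of $V$ by a measure algebra.
\end{lemma}

\begin{lemma}\label{L4}
After adding to $V$ one random real for each element of $\Pi$, the order $Q^*$ is not special.
\end{lemma}

Lemmas~\ref{L1}, \ref{L2} and~\ref{L4} give our first theorem.

\begin{theorem}\label{T1}
Consider the statement that some social welfare function on $\{0,1\}^\N$ satisfies anonymity and $\F^*$-Pareto.
\begin{enumerate}[(a)]
\item The statement follows from ZFC and the continuum hypothesis.
\item If ZFC with infinitely many measurable cardinals is consistent, then so is ZFC with the negation of the statement.
\end{enumerate}
\end{theorem}

\begin{remark}
The continuum hypothesis can be forced over the model of (b) without adding reals.
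The two resulting models have the same streams and the same axiom, yet they disagree about representability.
Under the hypothesis of (b), therefore, no criterion that quantifies only over streams, coalitions and Borel maps can be proved to characterize the representable Pareto axioms.
The proof also shows that specialness of the Borel partial order $Q^*$ is independent of ZFC.
\end{remark}

\section{Construction of social welfare orders satisfying anonymity and a Pareto axiom}\label{S4}

\subsection{Arbitrary axioms}

Fix strings $s_n\in\{0,1\}^n$, $n\ge0$, such that every finite binary string is an initial segment of some $s_n$.
For $n\geq0$ and $c\in2^\N$, call
\[
(s_n0c,\ s_n1c)\ \text{ a \emph{switch link}},\qquad (1^n0c,\ 0^n1c)\ \text{ a \emph{counter link}}.
\]
Let $\sqsubset_s$ and $\sqsubset_c$ be the transitive closures of these two relations.
Both are Borel partial orders, and $\sqsubset_s$ is contained in $\sqsubset_c$.
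We have $a\sqsubset_cb$ exactly when $a$ and $b$ differ in finitely many places and $b$ has a $1$ at the last of them.

\begin{definition}
A \emph{switch ladder} for an axiom system is a pair of continuous maps $x,z:2^\N\to X$ such that $x(a)\,P\,z(a)$ for every $a$, and $z(a)\,R\,x(b)$ for every switch link $(a,b)$.
A \emph{counter ladder} is defined in the same way with counter links.
\end{definition}

\begin{theorem}\label{T2}
Let $(R_0,P)$ be an axiom system.
\begin{enumerate}[(a)]
\item A Borel social welfare function satisfies it if and only if there is no switch ladder.
\item A Borel social welfare order satisfies it if and only if there is no counter ladder.
\item If there is a counter ladder, then from any order satisfying the system one can define a non-Ramsey collection, a non-measurable set and a set without the Baire property.
\end{enumerate}
\end{theorem}

The proof uses no more than dependent choice.
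Thus the tests of Lauwers and Zame are complete: whenever a system has no Borel solution, both tests detect this.

\subsection{Finite domains}

For Pareto axioms on a finite domain the streams can be eliminated from the criterion.
Call a map $a\mapsto S_a$ from $2^\N$ to $\F$ \emph{$m$-thin along} a partial order $\sqsubset$ if $S_{a_1}\cap\dots\cap S_{a_m}$ is finite whenever $a_1\sqsubset\dots\sqsubset a_m$.

\begin{theorem}\label{T3}
Let $|Y|=m$ with $2\le m<\infty$, and let $\F$ be a Pareto family.
\begin{enumerate}[(a)]
\item A Borel social welfare function satisfies anonymity and $\F$-Pareto if and only if no Borel map into $\F$ is $m$-thin along $\sqsubset_s$.
\item A Borel social welfare order satisfies anonymity and $\F$-Pareto if and only if no Borel map into $\F$ is $m$-thin along $\sqsubset_c$.
Otherwise every order satisfying the two axioms is non-constructive.
\end{enumerate}
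In both parts, the function or order can be taken monotone when it exists.
\end{theorem}

Two simple tests follow.

\begin{corollary}\label{C1}
Let $Y$, $m$ and $\F$ be as in Theorem~\ref{T3}.
\begin{enumerate}[(a)]
\item Suppose $\F$ is a countable union of analytic families, none of which contains an infinite sequence in which every $m$ terms have finite intersection.
Then a Borel social welfare function satisfies anonymity and $\F$-Pareto.
\item Suppose $\F$ contains an uncountable family in which every $m$ distinct members have finite intersection.
Then every order satisfying anonymity and $\F$-Pareto is non-constructive.
\end{enumerate}
\end{corollary}

\begin{remark}
Among the sets of lower density at least $1/n$, a sequence as in (a) has at most $(m-1)n$ terms.
So (a) contains Petri's possibility result.
Part (b) explains the agreement in Table~\ref{tab1}.
An argument in the style of Basu and Mitra produces uncountably many Pareto improvements, each ending, up to a finite permutation, below the start of every later one.
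In a chain of $m$ such improvements only finitely many generations can gain every time.
On a finite domain, any such proof of non-representability is therefore also a proof of non-constructiveness.
\end{remark}

\subsection{Representation versus construction}

For a limit order $Q$, call $f:2^\N\to Q$ a \emph{switch map} if $f(a)$ and $f(b)$ are comparable whenever $a\sqsubset_sb$.
Define a \emph{counter map} in the same way with $\sqsubset_c$.

\begin{lemma}\label{L5}
Let $Y=\{0,1\}$, and consider anonymity and $\F_Q$-Pareto.
If there is a Borel switch map, no Borel function satisfies these axioms.
If there is no Baire measurable switch map, some Borel function does.
The same holds for counter maps and Borel orders.
\end{lemma}

A Borel function is both a function and a Borel order.
This leaves five conceivable patterns, which are listed in Table~\ref{tab2}.

\begin{table}[h!]
\caption{Anonymity and $\F_Q$-Pareto on $\{0,1\}^\N$}\label{tab2}
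\centering
\begin{tabular}{lccc}
\hline\hline
Limit order $Q$ & Borel function & Any function & Borel order\\
\hline
A single point & Yes & Yes & Yes\\
Proper inclusion with finite difference & No & Yes & Yes\\
The order $\sqsubset_c$ & No & Yes & No\\
Kurepa's order $<_K$ & No & No & Yes\\
The lexicographic order on $2^\N$ & No & No & No\\
\hline\hline
\end{tabular}
\end{table}

\begin{theorem}\label{T4}
\begin{enumerate}[(a)]
\item All five patterns occur for density families, as shown in Table~\ref{tab2}.
\item A Borel order on $\{0,1\}^\N$ satisfies anonymity and $\F^*$-Pareto.
\item For each $k\ge2$ there is a density family $\F$ such that anonymity and $\F$-Pareto admit a Borel function when $|Y|\le k$, and admit no Borel order when $|Y|>k$.
\end{enumerate}
\end{theorem}

Parts (a), (b) and (c) are theorems of ZFC.
In particular, a planner can explicitly rank all streams in accordance with the axioms of Theorem~\ref{T1}, although set theory does not decide whether any numerical index respects those axioms.

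\section{Concluding Remarks}\label{S5}

The existence of an explicit ethical order is governed by one obstruction, and on finite domains that obstruction can be read off from the coalitions whose gains count.
The existence of a social welfare function has no comparable description, since it can depend on the size of the continuum.

Two questions remain.
We do not know whether the measurable cardinals in Theorem~\ref{T1}(b) can be removed.
Also, stationarity and separability link one comparison to another and do not prescribe comparisons outright, so Theorem~\ref{T2} does not cover them.
It would be useful to know whether it extends to such axioms.

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{L1}}]
Replace $Q_n$ by $Q_n\times Q_{n+1}$, ordered strictly in both coordinates, and replace $\pi_n$ by $(\pi_n,\pi_{n+1})$.
The limit order is unchanged.
Now, if $\pi_n(p)$ and $\pi_n(p')$ are comparable for all large $n$, the direction of the comparison is eventually constant, so $p$ and $p'$ are comparable.

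Identify $\{2,3,\dots\}$ with the set of pairs $(n,\alpha)$, where $\alpha$ is an antichain of $Q_n$.
Put
\[
H_p=\{(n,\alpha):\pi_n(p)\in\alpha\},\qquad
L_p=\{(n,\alpha):v<_n\pi_n(p)\text{ for some }v\in\alpha\}.
\]
Each $n$ occurs in only finitely many pairs.
Hence:
\begin{itemize}
\item $H_p$ is infinite and disjoint from $L_p$;
\item $H_p\cap H_{p'}$ is finite if and only if $p<p'$ or $p'<p$;
\item if $p<p'$, then $(L_p\cup H_p)\setminus L_{p'}$ is finite.
\end{itemize}
Say that $p$ \emph{witnesses} $S\subset\N$ if $|S\cap[1,i!]|/i!\to1$ as $i\to\infty$ through $H_p$.
Let $\F_Q$ be the family of sets that have a witness.
It is a density family and is closed under finite changes.
For $H\subset\{2,3,\dots\}$ let $J(H)=\N\cap\bigcup_{i\in H}((i-1)!,i!]$.
Then $p$ witnesses $J(H_p)$.
Two sets whose witnesses are equal or incomparable have infinite intersection.

Suppose $Q$ is the union of antichains $C_k$.
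Let $W_k(x)=1$ if $\{t:x_t=1\}$ has a witness in $C_k$, and $W_k(x)=0$ otherwise.
Each $W_k$ is anonymous and monotone.
Let $x\le y$, and suppose $S=\{t:x_t<y_t\}$ has a witness in $C_k$.
Then $W_k(y)=1$.
Also $W_k(x)=0$, because $\{t:x_t=1\}$ is disjoint from $S$.
So $W=\sum_k2^{-k}W_k$ satisfies the axioms.

Conversely, let $W$ satisfy the axioms.
Let $x_p$ and $z_p$ be the indicators of $J(L_p)$ and $J(L_p\cup H_p)$.
Colour $p$ by a rational number strictly between $W(x_p)$ and $W(z_p)$.
Suppose $p<r<p'$.
Then $z_p\le x_{p'}$ at all but finitely many dates, and the inequality is strict at all but finitely many dates of $J(H_r)$.
So some finite permutation of $x_{p'}$ dominates $z_p$, strictly on a member of $\F_Q$.
Thus $W(z_p)<W(x_{p'})$, and $p$ and $p'$ have different colours.
A colour class therefore has no chain of length three, so it is a union of two antichains.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L2}}]
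Let $(p,A)<(p',A')$.
For all large $n$ there is $r_n\in A'_n$ with $r_n[n]=p[n]$.
Both $r_n$ and $r_{n+1}$ lie in $A'_{n+1}$, and $r_n[n]=r_{n+1}[n]$.
By condition (b) the sequence $r_n$ is eventually constant, and its value must be $p$.
Condition (a) gives $p\to p'$.

Assume the continuum hypothesis.
It suffices to colour $\mathcal P$ with countably many colours so that $p\to p'$ implies different colours.
Fix an injection $\rho$ from the disjoint union of $2^\N$ and the power set of $\Q$ into $\omega_1$.
For each $d$ in its domain, fix an injection $i_d$ of $\{e:\rho(e)\le\rho(d)\}$ into $\N$.
Colour $p=(\sigma,\xi,u,w)$ by the first rule that applies.
\begin{enumerate}
\item If $\rho(\xi_n)\le\rho(u_q)$ for some $n$ and some $q\in u$, choose such a pair and use $(1,n,q,i_{u_q}(\xi_n))$.
\item If $\rho(u)\le\rho(\sigma(n))$ for some $n\in\dom\sigma$, choose such an $n$ and use $(2,n,i_{\sigma(n)}(u))$.
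\item Otherwise use the colour $3$.
\end{enumerate}
Suppose $p\to p'$ and the colours agree.
Under the first rule, $q\in u'$ and so $u'_q=u_q$.
This gives $\xi_n=\xi'_n$, which is false.
Under the second rule, $\sigma(n)=\sigma'(n)$.
This gives $u=u'$, which is also false.
Under the third rule, take $n$ with $\sigma'(n)=\xi_n$ and $q\in u$ with $u'=u_q$.
Then
\[
\rho(u')>\rho(\sigma'(n))=\rho(\xi_n)>\rho(u_q)=\rho(u'),
\]
a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L3}}]
We work in $V$.
Suppose some condition in a measure algebra forces $\Pi$ to be special.
Restrict the algebra to that condition and normalize its measure $\mu$.
We obtain elements $\beta(p,k)$, for $p\in\Pi$ and $k\in\N$, such that
\[
\bigvee_k\beta(p,k)=1,\qquad \beta(p,k)\wedge\beta(p',k)=0\ \text{ whenever }p<p'.
\]

\emph{Step 1: limiting colours.}
Fix a $\kappa_n$-complete non-principal ultrafilter $U_n$ on each $\kappa_n$.
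A \emph{box} is a sequence $G=(G_n)$ with $G_n\in U_n$.
Countably many boxes intersect in a box.
We use the following fact.
\begin{quote}
$(*)$ If $D\subset\N$ is finite, every function on $\prod_{n\in D}\kappa_n$ with fewer than $\kappa_1$ values is constant on $\prod_{n\in D}G_n$ for some box $G$.
\end{quote}
To see this, let $n=\max D$.
For each choice of the lower coordinates, the function is constant on a set in $U_n$.
There are fewer than $\kappa_n$ such choices, so we may intersect these sets and continue by induction.

Define
\[
e(\sigma,u,k)=\bigwedge_G\ \bigvee_{\xi\in\prod G_n}\beta((\sigma,\xi,u),k),\qquad
e^+(\sigma,u,k)=\bigvee_{\sigma'\supset\sigma}e(\sigma',u,k).
\]
By the countable chain condition, for given $\sigma$ and $u$ a single box attains the infimum for all $k$.
Hence $\bigvee_ke(\sigma,u,k)=1$.
The value $e^+(\sigma,u,k)$ decreases as $\sigma$ grows.
Moreover,
\begin{equation}\label{key}
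\beta((\sigma,\xi,u),k)\wedge e^+(\tau,u',k)=0
\quad\text{if }u'<_Ku,\ \tau\supset\sigma,\text{ and }\tau(n)=\xi_n\text{ for some }n.
\end{equation}
Indeed, let $\sigma'\supset\tau$, and let $G_n$ be the set of ordinals in $\kappa_n$ above $\xi_n$.
Then $(\sigma,\xi,u)<(\sigma',\xi',u')$ for every $\xi'\in\prod G_n$.

Let $f\in\prod_{n\in D}\kappa_n$ with $D$ finite, and let $Z\subset\N\setminus D$ be infinite.
Say that $(u,Z,G)$ \emph{$\varepsilon$-secures} an element $c$ of the algebra \emph{for} $(f,k)$ if
\[
\mu\big(c\setminus e^+(f\cup g,u,k)\big)\le\varepsilon\qquad\text{for every }g\in\prod_{n\in Z}G_n .
\]

\emph{Step 2: the fusion.}
We maintain a state $(u,r,Z,G)$.
Here $u\subset\Q$ is non-empty, $r>\sup u$ is rational, $Z\subset\N$ is infinite, and $G$ is a box.
The initial state is arbitrary.
A pair $(u',Z')$ is \emph{admissible} for the state if $u<_Ku'$, $\sup u'<r$, and $Z'$ is an infinite subset of $Z$.

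Round $j=1,2,\dots$ begins as follows.
Remove the least element $n_j$ from $Z$.
Add to $u$ a rational between $\sup u$ and $r$.
Then strictly decrease $r$, keeping it above $\sup u$.
Next, for each $D\subset\{n_1,\dots,n_j\}$ and each $k\le j$ in turn, run the following loop.

Start with $C(f)=0$ for all $f\in\prod_{n\in D}\kappa_n$.
Call $f$ \emph{open} if some triple $(u_f,Z_f,G^f)$, with $(u_f,Z_f)$ admissible, $j^{-2}$-secures for $(f,k)$ an element $c_f$ with
\[
\mu(c_f\setminus C(f))>1/j .
\]
Choose such data for each open $f$.
There are at most $2^{\aleph_0}<\kappa_1$ possible pairs $(u_f,Z_f)$.
By $(*)$ we can shrink $G$ so that one of two cases holds on $\prod_{n\in D}G_n$.
\begin{itemize}
\item No $f$ is open. Then the loop stops.
\item Every $f$ is open, with the same pair $(u_f,Z_f)=(u',Z')$.
Then replace $(u,Z)$ by $(u',Z')$, and replace each $C(f)$ by $C(f)\vee c_f$.
For $n\in Z'$, intersect $G_n$ with all the sets $G^f_n$.
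The result lies in $U_n$, because $n>n_j$.
Now repeat.
\end{itemize}
The second case occurs fewer than $j$ times, since each occurrence raises $\mu(C(f))$ by more than $1/j$.

After all rounds, let $u^\infty$ be the union of the sets $u$.
Let $G^\infty$ be the intersection of the boxes, and let $Z^\infty=\{n_1,n_2,\dots\}$.
Every state satisfies $u<_Ku^\infty$ and $\sup u^\infty<r$.
Every set $Z$ in round $j$ contains $\{n_i:i>j\}$.

\emph{Step 3: a nearly stable selection.}
A \emph{selection} is a function $\sigma$ defined on a subset of $Z^\infty$, with $\sigma(n)\in G^\infty_n$ and $Z^\infty\setminus\dom\sigma$ infinite.
Put
\[
\varphi(\sigma)=\sum_k2^{-k}\mu\big(e^+(\sigma,u^\infty,k)\big).
\]
Let $\sigma_0=\emptyset$.
For $i\ge1$, choose $h_i\in Z^\infty\setminus\dom\sigma_{i-1}$ larger than all earlier $h_l$.
Among the selections that extend $\sigma_{i-1}$ and are undefined at $h_1,\dots,h_i$, choose $\sigma_i$ with $\varphi(\sigma_i)$ within $1/i$ of the infimum.

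Let $\sigma=\bigcup_i\sigma_i$ and $Z_i=\{h_{2l}:l\ge i\}$.
For $g\in\prod_{n\in Z_i}G^\infty_n$, the function $\sigma\cup g$ is one of the selections considered at stage $i$.
Therefore $\varphi(\sigma\cup g)\ge\varphi(\sigma_i)-1/i\ge\varphi(\sigma)-1/i$.
It follows that, for every $k$,
\begin{equation}\label{stable}
\mu\big(e^+(\sigma,u^\infty,k)\setminus e^+(\sigma\cup g,u^\infty,k)\big)\le2^k/i .
\end{equation}

\emph{Step 4: the contradiction.}
Choose $k$ with $e(\sigma,u^\infty,k)\ne0$.
By the definition of $e$, there is $\xi\in\prod_nG^\infty_n$ such that
\[
c=\beta((\sigma,\xi,u^\infty),k)\wedge e(\sigma,u^\infty,k)\neq0 .
\]
Choose $j\ge k$ with $\mu(c)>2/j$.
Let $D=\dom\sigma\cap\{n_1,\dots,n_j\}$, and let $f$ be the restriction of $\sigma$ to $D$.
Consider the end of the loop for $(D,k)$ in round $j$.
At that moment $f$ was not open.

For large $i$, the pair $(u^\infty,Z_i)$ was admissible at that moment.
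By \eqref{stable} and $f\subset\sigma$, the triple $(u^\infty,Z_i,G^\infty)$ $j^{-2}$-secures $c$ for $(f,k)$ when $i$ is large.
Hence $\mu(c\setminus C(f))\le1/j$.

On the other hand, $C(f)$ is a join of fewer than $j$ elements $c'$.
Each of them is $j^{-2}$-secured for $(f,k)$ by a triple $(u',Z',G')$ with
\[
u'<_Ku^\infty,\qquad Z'\supset\{n_i:i>j\},\qquad G'_n\supset G^\infty_n\text{ for }n\in Z'.
\]
Define $g$ on $Z'$ by $g(n)=\sigma(n)$ where $\sigma$ is defined, and $g(n)=\xi_n$ elsewhere.
Then $f\cup g$ extends $\sigma$ and agrees with $\xi$ at every large $h_i$.
By \eqref{key}, $c\wedge e^+(f\cup g,u',k)=0$.
So $\mu(c\wedge c')\le j^{-2}$.
Summing gives $\mu(c)\le1/j+j\cdot j^{-2}=2/j$, contrary to the choice of $j$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L4}}]
Force with the measure algebra of $(2^\N)^\Pi$, and let $(w_p)_{p\in\Pi}$ be the generic point.
The reals $w_p$ are distinct, so the extension contains an injection $\iota:\sup_n\kappa_n\to2^\N$.
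For $p=(\sigma,\xi,u)\in\Pi$ put $\hat p=(\iota\circ\sigma,\iota\circ\xi,u,w_p)\in\mathcal P$.
Then $p<p'$ implies $\hat p\to\hat p'$.

In $V$, let $\mathcal A_p$ be the set of non-decreasing sequences $A=(A_n)$ of finite sets of predecessors of $p$ with $|A_n|/n\to0$.
Order $\mathcal A_p$ by inclusion for all large $n$.
Countably many members $A^i$ have an upper bound, namely $A_n=\bigcup_{i\le l(n)}A^i_n$ with $l(n)$ increasing slowly enough to infinity.
This remains true in the extension, where every countable subset of $\mathcal A_p$ is covered by one that is countable in $V$.

Let $A\in\mathcal A_p$, and put $\hat A_n=\{\hat r:r\in A_n\}$.
The probability that two members of $A_{n+1}\cup\{p\}$ have tags with the same first $n$ digits is at most $(|A_{n+1}|+1)^22^{-n}$.
These bounds are summable.
By the Borel--Cantelli lemma, $(\hat p,\hat A)\in Q^*$.

Suppose that in the extension $Q^*$ is the union of antichains $C_k$.
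Since countable subsets of $\mathcal A_p$ are bounded, for each $p$ there is $k(p)$ such that $\{A:(\hat p,\hat A)\in C_{k(p)}\}$ is cofinal in $\mathcal A_p$.
By Lemma~\ref{L3} there are $p<p'$ with $k(p)=k(p')=k$.
Choose $A\in\mathcal A_p$ with $(\hat p,\hat A)\in C_k$.
The sequence $(A_n\cup\{p\})_n$ belongs to $\mathcal A_{p'}$.
Choose $A'\in\mathcal A_{p'}$ above it with $(\hat p',\hat A')\in C_k$.
Then $(\hat p,\hat A)<(\hat p',\hat A')$, a contradiction.
\end{proof}

The remaining proofs use some standard facts about $2^\N$.
A \emph{class} is an equivalence class of eventual equality, and a set is \emph{invariant} if it is a union of classes.
\begin{itemize}
\item The invariant hull of a meager set is meager.
An invariant set with the Baire property is meager or comeager.
A set with the Baire property that meets each class at most once is meager.
The corresponding statements hold for measure.
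\item Every non-meager set with the Baire property contains a switch link.
Indeed, it is comeager in the cylinder of some $s_n$, and changing the next digit is a homeomorphism of that cylinder.
\item Apart from the two classes of eventually constant sequences, each class is ordered by $\sqsubset_c$ like the integers.
We write $a+n$ for translation in this order and $\bar a$ for the digitwise complement, so that $\overline{a+n}=\bar a-n$.
\end{itemize}

\begin{lemma}\label{L6}
Let $Z\subset2^\N$ be a comeager invariant Borel set that is closed under $a\mapsto\bar a$ and contains no eventually constant sequence.
Let $\precsim$ be a complete and transitive relation on $Z$ such that, for each $a$, we have $a-n\prec a\prec a+n$ for all large $n$.
Then $\Gamma=\{a\in Z:a\precsim\bar a\}$ lacks the Baire property.
If $Z$ is conull, then $\Gamma$ is not measurable.
\end{lemma}

\begin{proof}
If $a\in\Gamma$, then $a-n\prec\overline{a-n}$ for all large $n$.
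If $a\in Z\setminus\Gamma$, then $a+n\notin\Gamma$ for all large $n$.
So $\Gamma$ has a last point in each class that meets both $\Gamma$ and its complement.

Suppose $\Gamma$ has the Baire property.
Then the set of these last points has it too, and is meager.
Hence $\Gamma$ is invariant up to a meager set, so it is meager or comeager.
By completeness, $\Gamma$ and $\bar\Gamma=\{\bar a:a\in\Gamma\}$ cover $Z$.
Both are therefore comeager, and some class lies in both.
This contradicts the first sentence of the proof.
The argument for measure is identical.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
\emph{Ladders exclude Borel solutions.}
Given a switch ladder and a function $W$ satisfying the system, consider the sets
\[
\{a:W(x(a))<q<W(z(a))\},\qquad q\in\Q .
\]
They cover $2^\N$ and contain no switch link.
So one of them lacks the Baire property, and $W$ is not Borel.

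Given a counter ladder and an order satisfying the system, write $a\precsim b$ for $x(a)\precsim x(b)$.
Then $a\sqsubset_cb$ implies $a\prec b$.
Lemma~\ref{L6} gives a non-measurable set without the Baire property, so the order is not Borel.

For $T=\{t_1<t_2<\cdots\}$, let $a(T)$ be the indicator of $[t_1,t_2)\cup[t_3,t_4)\cup\cdots$.
Let $b(T)=a(T\setminus\{t_1\})$ and $\Gamma=\{T:b(T)\prec a(T)\}$.
If neither $T$ nor $T\setminus\{t_1\}$ is in $\Gamma$, then $a(T)\precsim a(T\setminus\{t_1,t_2\})$.
This is impossible, because $a(T\setminus\{t_1,t_2\})\sqsubset_ca(T)$.
Next let $T'=T\setminus\{t_3\}$.
Then $a(T)\sqsubset_cb(T')$ and $a(T')\sqsubset_cb(T)$, the last differences lying in $[t_2,t_3)$.
If both $T$ and $T'$ were in $\Gamma$, we would have
\[
b(T)\prec a(T)\prec b(T')\prec a(T')\prec b(T).
\]
Thus $\Gamma$ is non-Ramsey, which proves (c).

\emph{Without a Borel solution there is a ladder.}
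We may assume $P\neq\emptyset$.
We need the following separation fact.
Let $R'$ be an analytic, reflexive and transitive relation.
Let $T$ and $B$ be analytic sets such that $yR'y'$ never holds with $y\in T$ and $y'\in B$.
Then some Borel set containing $T$ and disjoint from $B$ is upward closed under $R'$.
To obtain it, use Lusin's theorem to separate the upward closure of $T$ from the downward closure of $B$ by a Borel set.
Repeat with that Borel set in place of $T$, and take the union of the resulting sequence.

Let $\omega\mapsto(x(\omega),z(\omega))$ be a continuous map of $\N^\N$ onto $P$.
Let $C\subset(\N^\N)^3$ be a closed set whose projection to the first two coordinates is $\{(\omega,\omega'):z(\omega)\,R\,x(\omega')\}$.
Write the links as $(u_n0c,v_n1c)$.
Thus $u_n=v_n=s_n$ in part (a), while $u_n=1^n$ and $v_n=0^n$ in part (b).

An \emph{$n$-configuration} consists of points $\omega_s$, for $s\in\{0,1\}^n$, and points $w_{k,t}$, for $0\le k<n$ and $t\in\{0,1\}^{n-k-1}$, such that
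\[
(\omega_{u_k0t},\ \omega_{v_k1t},\ w_{k,t})\in C .
\]
Its \emph{sketch} records $n$ and the first $n$ terms of each of these points.
There are countably many sketches.
Two $n$-configurations $\gamma^0,\gamma^1$ with $z(\omega^0_{u_n})\,R\,x(\omega^1_{v_n})$ have a \emph{join}.
This is the $(n+1)$-configuration with $\omega_{si}=\omega^i_s$, $w_{k,ti}=w^i_{k,t}$ and a suitable $w_{n,\emptyset}$.

It suffices to find a set $\mathcal C$ of configurations with two properties.
It contains a $0$-configuration.
For each $\gamma\in\mathcal C$, it contains a join of two configurations having the sketch of $\gamma$.
Indeed, we then obtain a sequence $\gamma_0,\gamma_1,\dots$ of such joins.
The point indexed by $a|n$ in $\gamma_n$ converges to a point $\omega(a)$, which depends continuously on $a$.
The points $w_{k,t}$ converge in the same way.
Since $C$ is closed, $a\mapsto(x(\omega(a)),z(\omega(a)))$ is a ladder.

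\emph{Part (a).}
A family of Borel $R$-upward closed sets \emph{resolves} $\omega$ if one of its members contains $z(\omega)$ but not $x(\omega)$.
Call a sketch \emph{removable} if some countable such family resolves at least one point $\omega_s$ of every configuration with that sketch.
Choose a family for each removable sketch, and let $\{U_j\}$ be their union.
Let $\mathcal C$ consist of the configurations in which $\{U_j\}$ resolves no $\omega_s$.

If $\mathcal C$ has no $0$-configuration, then $\sum_j2^{-j}1_{U_j}$ is a Borel function satisfying the system.
Otherwise let $\gamma\in\mathcal C$ be an $n$-configuration.
Its sketch is not removable.
Let $\Omega$ be the analytic set of points $\omega_{s_n}$ taken from members of $\mathcal C$ with this sketch.
Suppose $z(\omega)\,R\,x(\omega')$ never held for $\omega,\omega'\in\Omega$.
The separation fact would give one more set resolving all of $\Omega$, and the sketch would be removable.
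So two of these members have a join, which again lies in $\mathcal C$.

\emph{Part (b).}
Call $x(\omega_{0^n})$ the \emph{bottom} and $z(\omega_{1^n})$ the \emph{top} of an $n$-configuration.
The bottom is $R$-below the top.
Call a sketch \emph{removable} if some Borel order extending $R$ ranks the top strictly above the bottom in every configuration with that sketch.
Choose such an order for each removable sketch, and combine these countably many orders lexicographically.
We obtain a Borel order $\precsim$ extending $R$.
Let $\mathcal C$ consist of the configurations whose top and bottom are indifferent under $\precsim$.

If $\mathcal C$ has no $0$-configuration, then $\precsim$ satisfies the system.
Otherwise let $\gamma\in\mathcal C$.
Its sketch is not removable.
Let $T$ and $B$ be the sets of tops and bottoms of members of $\mathcal C$ with this sketch, and let $R'$ be the intersection of $R$ with $\sim$.
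Suppose no point of $T$ is $R'$-below a point of $B$.
Take a Borel $R'$-upward closed set $U$ containing $T$ and disjoint from $B$, and break the ties of $\precsim$ in favour of $U$.
The new order still extends $R$, and it shows that the sketch is removable.
So the top of one such member is $R'$-below the bottom of another.
Their join lies in $\mathcal C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
The axioms are ordinal, so let $Y=\{0,\dots,m-1\}$.
Let $\sqsubset$ denote $\sqsubset_s$ in part (a) and $\sqsubset_c$ in part (b).

Suppose there is no monotone Borel solution.
Theorem~\ref{T2} gives a ladder for anonymity, monotonicity and $\F$-Pareto.
Put $S_a=\{t:x(a)_t<z(a)_t\}\in\F$.
If $a\sqsubset b$, then $z(a)\,R\,x(b)$, so $z(a)_t\le x(b)_t$ for all large $t$.
A large date in $S_{a_1}\cap\dots\cap S_{a_m}$, for a chain $a_1\sqsubset\dots\sqsubset a_m$, would require $m+1$ utility levels.
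So the map is $m$-thin.

Conversely, let $a\mapsto S_a$ be Borel and $m$-thin.
We show that no Borel solution exists, monotone or not.
The last claim of (b) then follows from Theorem~\ref{T2}.

\emph{Step 1: streams.}
By the intersection of a chain we mean the intersection of its sets $S_a$.
Let $\ell$ be least such that, in some non-meager Borel set $Z$, all chains of length $\ell+1$ have finite intersection.
Then $1\le\ell\le m-1$.
Fix such a $Z$.
Call a chain in $Z$ \emph{full} if it has length $\ell$ and infinite intersection.
By minimality, every non-meager Borel subset of $Z$ contains a full chain.

For $a\in Z$ and $k\geq 0$, let $[a]_k$ be the finite set of points of $Z$ that agree with $a$ after the first $k$ digits.
Let $k(t,a)$ be the largest $k\le t$ such that $t$ is not in the intersection of any chain of length $\ell+1$ in $[a]_k$.
Then $k(t,a)\to\infty$ as $t\to\infty$.
If $a$ and $b$ lie in the same class, then for large $t$ we have $k(t,a)=k(t,b)$, and the corresponding finite sets coincide.

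Let $x(a)_t$ be the greatest length of a chain in $[a]_{k(t,a)}$ that lies strictly below $a$ and has $t$ in its intersection; the empty chain is allowed.
Let $z(a)=x(a)+1_{S_a}$.
Both streams depend on $a$ in a Borel way and take values in $\{0,\dots,\ell\}$.
If $a\sqsubset b$ in $Z$, then $z(a)_t\le x(b)_t$ for all large $t$.

For $a,b\in Z$, write $a\ll b$ if a full chain lies strictly between them.
In that case $z(a)_t=0$ and $x(b)_t=\ell$ for all large $t$ in the intersection of the chain.
In $x(b)$, swap each of the finitely many dates where $z(a)$ exceeds $x(b)$ with a separate date of this kind.
The result is a finite permutation of $x(b)$ that dominates $z(a)$.
Consequently, for any order satisfying anonymity and $\F$-Pareto,
\begin{equation}\label{ll}
a\ll b\ \Longrightarrow\ x(a)\prec x(b),\qquad\qquad
a\ll c\ll b\ \Longrightarrow\ z(a)\prec x(b).
\end{equation}
For the second implication, take finite permutations $y$ of $z(a)$ and $y'$ of $x(b)$ with $y\le x(c)\le z(c)\le y'$.

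\emph{Step 2: category.}
We use the following observation.
\begin{quote}
$(**)$ Suppose a Borel relation on $Z$ relates only points of the same class, and has a related pair in every non-meager Borel subset of $Z$.
Then every non-meager Borel $Z'\subset Z$ has a non-meager Borel subset in which each point has a predecessor and a successor.
\end{quote}
Indeed, the points of $Z'$ with no successor in $Z'$ form a Borel set without related pairs, which is therefore meager.
The same holds for predecessors.
Remove the invariant hulls of these two sets.

Apply $(**)$ to $\sqsubset$, and choose a full chain in the resulting subset.
This shows that every non-meager Borel subset of $Z$ contains a pair $a\ll b$.
So $(**)$ applies to $\ll$ as well.

\emph{Step 3: conclusion.}
For (a), let $W$ be a Borel solution.
For some rational $q$, the set $\{a\in Z:W(x(a))<q<W(z(a))\}$ is non-meager.
It contains points $a\ll c\ll b$, which contradicts \eqref{ll}.

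For (b), let $\precsim$ be a Borel solution.
By $(**)$, the classes containing a $\ll$-chain that is infinite in both directions cover a comeager set.
Shrink it to a set $Z^*$ of the kind required in Lemma~\ref{L6}.
For $a\in Z^*$ put $y(a)=x(a^+)$, where $a^+$ is the first point of $Z$ at or above $a$ in $\sqsubset_c$.
By \eqref{ll}, $y(a-n)\prec y(a)\prec y(a+n)$ for all large $n$.
Lemma~\ref{L6} now yields a Borel set without the Baire property, which is absurd.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C1}}]
(a) Suppose a Borel map is $m$-thin along $\sqsubset_s$.
Analytic sets have the Baire property, so the map sends some non-meager Borel set into one of the given families.
By $(**)$ that set contains an infinite $\sqsubset_s$-chain.
This contradicts the hypothesis.

(b) Let $\phi:\N^\N\to\F$ be a continuous surjection, and choose one preimage of each member of the uncountable family.
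We build uncountable sets $\mathcal T_n$ of pairwise disjoint tuples $(\omega_s)_{s\in\{0,1\}^n}$ of distinct chosen points.
Let $\mathcal T_0$ consist of the single points.
To form $\mathcal T_{n+1}$, split $\mathcal T_n$ into pairs $(\omega^0,\omega^1)$ and put $\omega_{si}=\omega^i_s$.
At each stage, pass to an uncountable subset on which two conditions hold.
First, the initial $n$ terms of each $\omega_s$ do not depend on the tuple.
Second, a single integer $N_n$ bounds every intersection of $m$ of the sets $\phi(\omega_s)$ within a tuple.

The initial segments at positions $a|n$ determine a point $\omega(a)$, continuously in $a$.
Put $S_a=\phi(\omega(a))$.
Let $a_1,\dots,a_m$ be distinct and agree after the first $n$ digits.
In any member of $\mathcal T_r$ with $r\ge n$, the positions $a_i|r$ come from a single member of $\mathcal T_n$.
So the corresponding intersection is bounded by $N_n$.
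This bound passes to the limit.
Hence the map is $m$-thin along $\sqsubset_c$, and Theorem~\ref{T3} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L5}}]
We use the notation of the proof of Lemma~\ref{L1}.
A Borel switch or counter map $f$ gives the Borel map $a\mapsto J(H_{f(a)})$, which is $2$-thin along the corresponding order.
Conversely, let $a\mapsto S_a$ be Borel and $2$-thin.
By the Jankov--von Neumann theorem, a witness $f(a)$ for $S_a$ can be chosen in a Baire measurable way.
Sets with finite intersection have comparable witnesses, so $f$ is a switch or counter map.
Now apply Theorem~\ref{T3}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
(a) We use Lemmas~\ref{L1} and~\ref{L5}.
A single point admits no switch map, which gives the first row.
The lexicographic order is the limit of the lexicographic orders on $\{0,1\}^n$.
It is an uncountable chain, and the identity is a counter map.
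This gives the last row.

For the second and third rows take $Q_n=\{0,1\}^n$ and $\pi_n(a)=a|n$, and compare two strings only if their last digits agree.
Comparing them by proper inclusion gives the second order.
Comparing them at their last difference gives $\sqsubset_c$.
In both orders, comparable points lie in the same countable class.
Choosing an enumeration of every class shows that both orders are special.
The identity is a switch map for both, and it is a counter map for $\sqsubset_c$.

Suppose $f$ were a Baire measurable counter map for the second order.
On each class, $f$ is injective and its image is a chain of sets with pairwise finite differences.
Take the first digit at which these sets do not all agree.
Among the sets with a $1$ at that digit there is a least one.
This selects exactly one point from each class, and the selected points form a set with the Baire property.
That set is meager but has invariant hull $2^\N$, a contradiction.

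For the fourth row, enumerate $\Q$ as $q_1,q_2,\dots$.
Let $Q_n$ be the power set of $\{q_1,\dots,q_n\}$, and let $\pi_n$ be intersection with this set.
Put $v<_nu$ if $v=u_q$ for some $q\in u\setminus\{q_n\}$.
If this holds for the traces of $v$ and $u$ for all large $n$, then the cut point $q$ is the least element of the trace of $u\setminus v$.
It is never the newly added rational, so it is eventually constant.
Hence the limit order is $<_K$.

Kurepa's argument shows that $<_K$ is not special.
Let antichains $C_j$ be given, and start with $u^1=\{0\}$ and $r_1=1$.
Choose $u^{j+1}>_Ku^j$ with $\sup u^{j+1}<r_j$, taking it in $C_j$ if possible.
Then choose $r_{j+1}$ strictly between $\sup u^{j+1}$ and $r_j$.
If $u=\bigcup_ju^j$ belonged to $C_j$, it would have been a candidate at step $j$.
Then $u^{j+1}\in C_j$ and $u^{j+1}<_Ku$, which is impossible.

Finally, suppose $f$ is a Baire measurable counter map for $<_K$.
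The union of the values of $f$ on the class of $a$ is an invariant Baire measurable function of $a$.
So it equals a fixed set $u$ on a comeager set.
There, each $f(a)$ is either $u$ or one of the countably many sets $u_q$.
Hence $f$ is constant on a non-meager set with the Baire property.
Such a set contains a switch link, whose endpoints must have distinct images.
This contradiction completes the fourth row.

(b) By Lemma~\ref{L2}, the coordinate $u$ sends comparable points of $Q^*$ to $<_K$-comparable sets.
So a Baire measurable counter map for $Q^*$ would give one for $<_K$.
Lemma~\ref{L5} applies.

(c) Identify $\{2,3,\dots\}$ with the pairs $(n,\alpha)$ such that $\alpha\subset\{0,1\}^n$ and $|\alpha|\le k$.
For $a\in2^\N$ put $H_a=\{(n,\alpha):a|n\in\alpha\}$.
Define $\F$ from the sets $H_a$ as in the proof of Lemma~\ref{L1}.
Any $k$ of the sets $H_a$ have infinite intersection, and hence so do any $k$ members of $\F$.
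Corollary~\ref{C1}(a) therefore applies when $2\le|Y|\le k$, and the case $|Y|=1$ is trivial.
Any $k+1$ distinct sets $J(H_a)$ have finite intersection.
So Corollary~\ref{C1}(b) applies on each subdomain with $k+1$ elements.
\end{proof}

\end{document}
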